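\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Lex}{\mathsf{Lex}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\modl}{\text{--}\mathsf{mod}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RZ}{\mathbb R/\mathbb Z}
\newcommand{\cU}{\mathcal U}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

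\begin{document}

\title{The Freyd--Mitchell theorem \\ for large abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming that the measurable cardinals do not form a proper class, we show that an abelian category has an exact, fully faithful functor into the category of modules over a ring if and only if it is well-powered and its groups $\Ext^1$ are sets. The free ring on two generators always suffices. The set-theoretical assumption is necessary, already for the category of compact abelian groups. With no such assumption, the same two conditions characterize the abelian categories that embed exactly and fully into the locally compact modules over one fixed finitely generated ring.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{{}}
By the Freyd--Mitchell theorem \cite{Fr1,Mit}, every small abelian category has an \emph{exact full embedding}, that is, an exact, fully faithful functor, into the category of modules over an associative ring. Most abelian categories in use are not small. For which of them does the conclusion remain true?

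Positive answers are known for categories controlled by a set of their objects. Barr's embedding theorem \cite{Barr} covers the locally presentable case. Positselski \cite{Pos} identified the exactly and accessibly embedded full subcategories closed under products in module categories. They are the locally presentable abelian categories with a projective generator, or equivalently, the categories of modules over additive monads of bounded arity on sets. He also showed that these can be realized as right perpendicular subcategories, with all the Ext groups preserved. So infinitary additive operations of bounded arity can always be traded for unary ones.

For arbitrary large abelian categories, the best result known to us is Freyd's \cite{Fr2}: an exact \emph{faithful} functor to abelian groups exists if and only if the category is well-powered. It says nothing about fullness.

\subsection{{}}
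The aim of this paper is to answer the general question. Let us call an abelian category \emph{Serre-small} if the subobjects of every object form a set and, for any two objects $X$ and $Y$, the equivalence classes of extensions of $X$ by $Y$ form a set. This property is self-dual, and it is clearly necessary for an exact full embedding to exist. Whether it is sufficient depends on the hypothesis
\begin{itemize}
\item[(M)] the measurable cardinals form a set (possibly empty).
\end{itemize}

\begin{thmA}
The following statements are equivalent:
\begin{enumerate}
\item[(a)] the hypothesis \textup{(M)};
\item[(b)] every Serre-small abelian category has an exact full embedding into the category of modules over some ring;
\item[(c)] every Serre-small abelian category has an exact full embedding into the category of modules over the free ring $\Z\langle x,y\rangle$;
\item[(d)] the category of compact abelian groups has a fully faithful functor into the category of modules over some ring.
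\end{enumerate}
In particular, under \textup{(M)}, an abelian category has an exact full embedding into a module category if and only if it is Serre-small.
\end{thmA}

No generators, infinite limits, or infinite colimits are assumed to exist. The hypothesis (M) holds in the constructible universe, so it is consistent with the usual axioms, and it can only fail in the presence of large cardinals.

\subsection{{}}
The dependence on (M) disappears if the modules may carry a topology. By a \emph{locally compact module} we mean a locally compact Hausdorff abelian group on which the ring acts by continuous endomorphisms. The morphisms are the continuous module maps, and exactness refers to the underlying groups.

\begin{thmB}
There is a finitely generated ring $R_0$ such that an abelian category has an exact full embedding into the category of locally compact $R_0$-modules if and only if it is Serre-small.
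\end{thmB}

Thus the only role of (M) in Theorem~A is to provide a way of expressing continuity by algebraic conditions.

\subsection{{}}
The nonadditive prototype of Theorem~A is the Hedrl\'\i n--Ku\v cera theorem, according to which, under (M), every concrete category embeds fully into graphs \cite{PT}. Its converse is due to Ku\v cera and Pultr \cite{KP}. Graphs, in turn, embed almost fully into abelian groups \cite{Prz}. These constructions are not additive, and they do not give exact functors. In fact, concreteness is not the right condition in our setting (Example~\ref{counterexamples}(1)).

The connection between (M) and the opposites of the categories of sets and vector spaces goes back to Isbell \cite{Isb1,Isb2}; see also \cite{ABCPR}. Lemma~\ref{duality} and Proposition~\ref{converse} below are versions of these known results.

\subsection{{}}
Mitchell's proof uses one injective object containing all the objects of the given category. For a large category, there is usually nothing of this kind. We filter the category by small Serre subcategories $\sS_\gamma$, apply Mitchell's construction to each successive quotient, and extend the result to an exact functor $U_\gamma$ on the whole category. As $U_\gamma$ vanishes on $\sS_\gamma$, the direct sum $U=\bigoplus_\gamma U_\gamma$ makes sense. Sums of this kind are familiar from work on concreteness \cite{Fr2}.

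The main problem is to recognize the morphisms of the category among the group homomorphisms $U(X)\to U(Y)$. We show that this can be done using natural transformations defined on the second and third character duals of $U$. The key step says that a compatible homomorphism vanishing on all the $U_\gamma$ with $\gamma\ge\beta$ factorizes through objects of $\sS_\beta$. It rests on the observation that double dualization preserves no nontrivial directed union of subgroups. The proper class of operations that we obtain is then compressed into finitely many by taking ultrafilter limits in Bohr compactifications.

\subsection{{}}
The functors $U_\gamma$ are constructed in Section~\ref{functors-secn}, and the recognition theorem is proved in Section~\ref{admissible-secn}. Theorem~B is deduced in Section~\ref{compact-secn}, and Theorem~A in Section~\ref{measurable-secn}. Section~\ref{examples-secn} contains examples. It also shows that, unlike in \cite{Pos}, the embedding cannot in general be required to preserve products or to have its image closed under extensions.

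\subsection{{}}
We work in the G\"odel--Bernays set theory with global choice. Categories have classes of objects and sets of morphisms between any two objects. Groups, rings, and modules are sets. All the choices below are made by means of a fixed well-ordering of the universe, so our constructions are uniform in their parameters and can be performed for a class of parameters at once.

For an abelian group $A$, we put $A^+=\Hom_\Z(A,\RZ)$. This is an exact, faithful contravariant functor. Until Section~\ref{compact-secn}, no topology on $A^+$ is used. For a functor $H$ with values in the category of abelian groups $\Ab$, we put $H^+(X)=H(X)^+$.

\section{Locally Injective Functors} \label{functors-secn}

We begin with the easy half of the two theorems.

\begin{lem} \label{necessity}
An abelian category having an exact full embedding $F$ into the category of discrete or locally compact modules over a ring is Serre-small.
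\end{lem}

\begin{proof}
If two subobjects $Y'$, $Y''\subset Y$ have the same image in $F(Y)$, then $F$ annihilates the morphisms $Y'\to Y/Y''$ and $Y''\to Y/Y'$, so $Y'=Y''$. The middle term of an extension of $F(X)$ by $F(Y)$ has bounded cardinality, so there is only a set of such extensions up to isomorphism. By full-and-faithfulness, two extensions of $X$ by $Y$ with isomorphic images are equivalent.
\end{proof}

Until the end of Section~\ref{compact-secn}, we fix a Serre-small abelian category $\sA$, which we may assume to be skeletal. The Serre subcategory generated by a set of objects is then small, since it is obtained by adjoining subquotients and extensions countably many times.

List the objects of $\sA$ as $X_\alpha$, where $\alpha$ runs over all the ordinals and repetitions are allowed. Let $\sS_\beta$ be the Serre subcategory generated by the $X_\alpha$ with $\alpha<\beta$. Then $\sS_0=0$, one has $\sS_\delta=\bigcup_{\beta<\delta}\sS_\beta$ for limit ordinals $\delta$, and $\sA=\bigcup_\beta\sS_\beta$. The \emph{level} of an object $X$ is the least $\beta$ with $X\in\sS_\beta$. The level of a nonzero object is a successor ordinal.

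We recall some standard facts \cite{Gab}, \cite[Section~8.6]{KS}. For a small abelian category $\sS$, the left exact functors $\sS\to\Ab$ form a Grothendieck category $\Lex(\sS)=\Ind(\sS^\op)$. Its kernels and filtered colimits are computed objectwise, and its objects are filtered colimits of the functors $h^X=\Hom_\sS(X,-)$. The contravariant functor $X\mapsto h^X$ is exact and fully faithful. Hence the injective objects of $\Lex(\sS)$ are exact functors.

An exact functor $q\colon\sS\to\sT$ extends to an exact functor $q_!\colon\Lex(\sS)\to\Lex(\sT)$ preserving filtered colimits, with $q_!h^X=h^{q(X)}$. It is left adjoint to the functor $q^*$ of composition with $q$. Consequently, $q^*$ preserves injective objects.

If $T$ is an exact contravariant functor on $\sS$, then $T^+$ is injective in $\Lex(\sS)$. Indeed, writing $T$ as a filtered colimit of functors $\Hom_\sS(-,X_j)$, we get $\Hom(H,T^+)=(\varinjlim_j H(X_j))^+$, which takes monomorphisms in $H$ to surjections.

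\begin{lem} \label{restriction}
Let $i\colon\sS\to\sT$ be the inclusion of a Serre subcategory into a small abelian category. Then
\begin{enumerate}
\item[(a)] $i^*i_!H=H$ for all $H\in\Lex(\sS)$;
\item[(b)] if $E\in\Lex(\sT)$ is injective and $G\in\Lex(\sT)$, then any morphism $i^*G\to i^*E$ extends to a morphism $G\to E$;
\item[(c)] the functor $i^*$ preserves essential extensions.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(i_!H)(Y)=\varinjlim H(Y')$, where $Y'$ runs over the subobjects of $Y$ belonging to $\sS$. Indeed, both sides commute with filtered colimits in $H$, and they agree for $H=h^X$ because $\sS$ is closed under quotients. This proves (a) and shows that $i_!i^*G\to G$ is a monomorphism. Part~(b) follows by adjunction.

Let $G\subset G'$ be essential, and let $N\subset i^*G'$ be a nonzero subobject. Then $i_!N$ is a nonzero subobject of $G'$. So there are $Y\in\sT$, a subobject $Y'\subset Y$ in $\sS$, and a nonzero element of $G(Y)\cap N(Y')\subset G'(Y)$. This element vanishes in $G(Y/Y')\subset G'(Y/Y')$, hence it lies in $G(Y')$. Thus $N\cap i^*G\ne0$.
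\end{proof}

We say that a functor $E\colon\sA\to\Ab$ is \emph{locally injective} if its restriction to every $\sS_\beta$ is an injective object of $\Lex(\sS_\beta)$. Such a functor is exact. The same definition applies to $\sA^\op$, and $E^+$ is locally injective on $\sA^\op$ whenever $E$ is exact.

\begin{lem} \label{extension}
\textup{(a)} Any injective object $E_\beta\in\Lex(\sS_\beta)$ extends to a locally injective functor on $\sA$.

\textup{(b)} Let $H\colon\sA\to\Ab$ be left exact and $E$ be locally injective. Then any natural transformation $H|_{\sS_\beta}\to E|_{\sS_\beta}$ extends to a natural transformation $H\to E$.
\end{lem}

\begin{proof}
Part~(a): we construct compatible injective objects $E_\delta\in\Lex(\sS_\delta)$ for $\delta\ge\beta$ by recursion. Let $E_{\delta+1}$ be the injective envelope of $i_!E_\delta$, where $i\colon\sS_\delta\to\sS_{\delta+1}$. By Lemma~\ref{restriction}(a,c), its restriction to $\sS_\delta$ is an essential extension of the injective object $E_\delta$, so it can be identified with $E_\delta$.

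For a limit ordinal $\delta$, let $E_\delta$ be the union of the preceding functors. By Lemma~\ref{restriction}(c), the embedding of $E_\delta$ into its injective envelope is an isomorphism on $\sS_\gamma$ for all $\beta\le\gamma<\delta$. Hence it is an isomorphism, and $E_\delta$ is injective. The restrictions to $\sS_\gamma$ with $\gamma<\beta$ are injective because $i^*$ preserves injectives.

Part~(b): use Lemma~\ref{restriction}(b) at successor steps and unions at limit steps.
\end{proof}

For every ordinal $\gamma$, consider the Serre quotient functor
$$q_\gamma\colon\sS_{\gamma+1}\longrightarrow\sQ_\gamma=\sS_{\gamma+1}/\sS_\gamma.$$
Choose an injective cogenerator $I'_\gamma$ of $\Lex(\sQ_\gamma)$ into which all the functors $h^X$, $X\in\sQ_\gamma$, can be embedded. Choose also an injective cogenerator $J_\gamma$ of $\Lex(\sQ_\gamma^\op)$, and put $I_\gamma=I'_\gamma\oplus J_\gamma^+$. Then $I_\gamma$ is an injective cogenerator of $\Lex(\sQ_\gamma)$. Moreover, $I_\gamma^+$ is an injective cogenerator of $\Lex(\sQ_\gamma^\op)$, since it contains $J_\gamma^{++}\supset J_\gamma$.

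Let $U_\gamma$ be a locally injective extension of $q_\gamma^*I_\gamma$ to $\sA$. It vanishes on $\sS_\gamma$, so the formula
$$U(X)=\bigoplus\nolimits_\gamma U_\gamma(X)$$
defines an exact functor $U\colon\sA\to\Ab$. If $X$ has level $\gamma+1$, then $U_\gamma(X)\ne0$. Therefore $U$ is faithful and reflects isomorphisms.

The next lemma is Mitchell's argument \cite{Mit}.

\begin{lem} \label{mitchell}
Let $X$, $Y\in\sS_{\gamma+1}$, and let $\psi\colon U_\gamma(X)\to U_\gamma(Y)$ be a homomorphism commuting with all the endomorphisms of the functor $U_\gamma|_{\sS_{\gamma+1}}$. Then $\im\psi=U_\gamma(V)$ for some subobject $V\subset Y$.
\end{lem}

\begin{proof}
We work in $\sQ_\gamma$ and put $I=I_\gamma$. Choose $u\in I(X)$ corresponding to a monomorphism $h^X\to I$. Every endomorphism of $I$ annihilating $u$ annihilates $\psi(u)$. Since $I$ is a cogenerator, the morphism $\psi(u)\colon h^Y\to I$ factorizes through $u$. So $\psi(u)=I(f)(u)$ for a morphism $f\colon X\to Y$ in $\sQ_\gamma$. By injectivity, every element of $I(X)$ has the form $r(u)$ with $r\in\End(I)$. Hence $\psi=I(f)$. Finally, $I$ is exact, and the image of $f$ in $\sQ_\gamma$ comes from a subobject of $Y$ in $\sS_{\gamma+1}$.
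\end{proof}

\section{Admissible Homomorphisms} \label{admissible-secn}

For every ordinal $\gamma$, the natural transformations $U^{++}|_{\sS_{\gamma+1}}\to U_\gamma|_{\sS_{\gamma+1}}$ form a set. Using Lemma~\ref{extension}(b), choose an extension of each of them to $\sA$. We obtain a set-indexed family $\Sigma_\gamma$ of natural transformations $\sigma\colon U^{++}\to U_\gamma$. In the same way, working in $\sA^\op$, we obtain a set-indexed family $\Sigma'_\gamma$ of natural transformations $\tau\colon U^{+++}\to U_\gamma^+$ extending all those defined on $\sS_{\gamma+1}$.

A group homomorphism $\phi\colon U(X)\to U(Y)$ is called \emph{admissible} if it is the direct sum of homomorphisms $\phi_\gamma\colon U_\gamma(X)\to U_\gamma(Y)$ and
\begin{equation} \label{admissible}
\phi_\gamma\circ\sigma=\sigma\circ\phi^{++},\qquad
\phi_\gamma^+\circ\tau=\tau\circ\phi^{+++}
\end{equation}
for all $\gamma$, all $\sigma\in\Sigma_\gamma$, and all $\tau\in\Sigma'_\gamma$.

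The homomorphisms $U(f)$ are admissible, and so are sums, differences, and compositions of admissible homomorphisms. Furthermore, if $m$ is a monomorphism in $\sA$ and $U(m)\circ\phi$ is admissible, then $\phi$ is admissible. The same holds if $p$ is an epimorphism and $\phi\circ U(p)$ is admissible. This is because all the functors in \eqref{admissible} are exact, so the maps induced by $m$ or $p$ can be cancelled.

\begin{lem} \label{detection}
Let $\beta$ be an ordinal.

\textup{(a)} If $z\in U^{++}(Y)$ is annihilated by all $\sigma\in\Sigma_\gamma$ with $\gamma\ge\beta$, then $z\in U^{++}(Y')$ for a subobject $Y'\subset Y$ belonging to $\sS_\beta$.

\textup{(b)} If $z\in U^{+++}(X)$ is annihilated by all $\tau\in\Sigma'_\gamma$ with $\gamma\ge\beta$, then $z\in U^{+++}(X/X')$ for a quotient object $X/X'$ belonging to $\sS_\beta$.
\end{lem}

\begin{proof}
Choose a subobject $Y'\subset Y$ of the least possible level such that $z\in U^{++}(Y')$. Suppose that this level is $\gamma+1$ with $\gamma\ge\beta$. Write the restriction $H$ of $U^{++}$ to $\sS_{\gamma+1}$ as a filtered colimit of functors $h^{X_j}$.

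If a morphism $X_j\to Y'$ represents $z$ and has image $Y''$, then $z\in U^{++}(Y'')$. By minimality, $Y''\notin\sS_\gamma$, so this morphism is nonzero in $\sQ_\gamma$. Thus the image of $z$ in
$$(q_{\gamma!}H)(Y')=\varinjlim\nolimits_j\Hom_{\sQ_\gamma}(X_j,Y')$$
is nonzero. As $I_\gamma$ is a cogenerator, some morphism $q_{\gamma!}H\to I_\gamma$ does not annihilate it. The adjoint morphism $H\to q_\gamma^*I_\gamma$ is the restriction of some $\sigma\in\Sigma_\gamma$. Then $\sigma(z)\ne0$ in $U_\gamma(Y')\subset U_\gamma(Y)$, a contradiction.

Part~(b) is the same argument in $\sA^\op$, with the cogenerator $I_\gamma^+$.
\end{proof}

The subobject $Y'$ in Lemma~\ref{detection} depends on the element $z$. The following lemma removes this dependence, and it is the reason for passing to double duals. For a subgroup $A'\subset A$, we identify $A'^{++}$ with the group of all characters of $A^+$ vanishing on $(A/A')^+$. We use Kakutani's theorem that $|A^+|=2^{|A|}$ for every infinite abelian group $A$ \cite{Kak}.

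\begin{lem} \label{counting}
Let $(A_i)$ be a directed family of subgroups of an abelian group $A$ such that $A^{++}=\bigcup_iA_i^{++}$. Then $A=A_i$ for some $i$.
\end{lem}

\begin{proof}
Choose $i_0$ for which $\nu=|A/A_{i_0}|$ is minimal. Keep only the subgroups containing $A_{i_0}$ and pass to the quotients by $A_{i_0}$. Now $|A|=|A/A_i|=\nu$ for all $i$. If $\nu$ is finite, then all the $A_i$ vanish, so $A^{++}=0$ and $A=0$, as desired.

Suppose that $\nu$ is infinite. There are at most $2^\nu$ subgroups in $A$, so our family can be listed, with repetitions, as $(A_\xi)_{\xi<2^\nu}$. Each subgroup $(A/A_\xi)^+\subset A^+$ has cardinality $2^\nu$. Hence we can recursively choose elements $b_\xi\in(A/A_\xi)^+$ outside of the subgroup $C_\xi$ generated by the $b_\eta$ with $\eta<\xi$.

The group $C_{\xi+1}/C_\xi$ is nonzero and cyclic, and $\RZ$ is divisible. So any character of $C_\xi$ has at least two extensions to $C_{\xi+1}$, and they differ on $b_\xi$. By recursion, we obtain a character $z$ of $A^+$ with $z(b_\xi)\ne0$ for all $\xi$. It belongs to none of the groups $A_\xi^{++}$, a contradiction.
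\end{proof}

\begin{prop} \label{uniform}
Let $\phi\colon U(X)\to U(Y)$ be an admissible homomorphism with $\phi_\gamma=0$ for all $\gamma\ge\beta$. Then
\begin{enumerate}
\item[(a)] $\im\phi\subset U(Y')$ for a subobject $Y'\subset Y$ belonging to $\sS_\beta$;
\item[(b)] $U(X')\subset\ker\phi$ for a subobject $X'\subset X$ with $X/X'\in\sS_\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A=U(X)$. For every subobject $Y'\subset Y$ in $\sS_\beta$, let $A_{Y'}$ be the kernel of the composition $A\to U(Y)\to U(Y/Y')$. These subgroups form a directed family. By exactness, $A_{Y'}^{++}$ is the preimage of $U^{++}(Y')$ under $\phi^{++}$.

For any $z\in A^{++}$, \ $\gamma\ge\beta$, and $\sigma\in\Sigma_\gamma$, we have $\sigma(\phi^{++}z)=\phi_\gamma(\sigma z)=0$. So Lemma~\ref{detection}(a) gives $A^{++}=\bigcup A_{Y'}^{++}$. By Lemma~\ref{counting}, $A=A_{Y'}$ for some $Y'$, which proves (a).

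The same argument applies to $\phi^+\colon U^+(Y)\to U^+(X)$, using the second equation in \eqref{admissible} and Lemma~\ref{detection}(b). It gives $\im\phi^+\subset U^+(X/X')$ with $X/X'\in\sS_\beta$. This means that $\phi$ annihilates $U(X')$.
\end{proof}

\begin{thm} \label{recognition}
Every admissible homomorphism $\phi\colon U(X)\to U(Y)$ has the form $U(f)$ for a unique morphism $f\colon X\to Y$ in $\sA$.
\end{thm}

\begin{proof}
Uniqueness holds because $U$ is faithful. Let $G\subset U(X\oplus Y)$ be the graph of $\phi$. Among all the pairs of subobjects $W_1\subset W_2\subset X\oplus Y$ such that
$$U(W_1)\subset G\subset U(W_2),$$
choose one for which $W=W_2/W_1$ has the least level. If $W=0$, then $G=U(W_1)$. In this case the projection $W_1\to X$ becomes invertible after applying $U$, so it is invertible, and we take $f$ to be the composition $X\simeq W_1\to Y$.

Suppose that $W$ has level $\gamma+1$. The group $G$ is both the image of the admissible homomorphism $(\id,\phi)\colon U(X)\to U(X\oplus Y)$ and the kernel of the admissible homomorphism $(\phi,-\id)\colon U(X\oplus Y)\to U(Y)$. These induce admissible homomorphisms
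$$U(X)\overset{a}\longrightarrow U(W)\overset{b}\longrightarrow U(Y),\qquad \im a=\ker b=G/U(W_1).$$
Notice that $U_\delta$ vanishes on all the subquotients of $W$ when $\delta>\gamma$. By Proposition~\ref{uniform}(b), the map $a$ factorizes through an admissible homomorphism $a'\colon U(X/X')\to U(W)$ with $X/X'\in\sS_{\gamma+1}$.

We claim that $a'_\gamma$ commutes with every endomorphism $r$ of $U_\gamma|_{\sS_{\gamma+1}}$. Indeed, $U_\gamma$ is a subfunctor of $U^{++}$, and its restriction to $\sS_{\gamma+1}$ is injective. So $r$ is the restriction of some $\sigma\in\Sigma_\gamma$, and the claim follows from \eqref{admissible}. By Lemma~\ref{mitchell}, there is a subobject $V\subset W$ with
$$U_\gamma(V)=\im a_\gamma=\ker b_\gamma.$$

Consequently, the admissible compositions
$$U(X)\overset{a}\longrightarrow U(W)\longrightarrow U(W/V),\qquad
U(V)\longrightarrow U(W)\overset{b}\longrightarrow U(Y)$$
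have zero components in all degrees $\delta\ge\gamma$. Applying Proposition~\ref{uniform}(a) to the first one, we find $V\subset V_2\subset W$ with $V_2/V\in\sS_\gamma$ and $\im a\subset U(V_2)$. Applying Proposition~\ref{uniform}(b) to the second one, we find $V_1\subset V$ with $V/V_1\in\sS_\gamma$ and $U(V_1)\subset\ker b$. Thus
$$U(V_1)\subset G/U(W_1)\subset U(V_2),\qquad V_2/V_1\in\sS_\gamma.$$
The preimages of $V_1$ and $V_2$ in $W_2$ contradict the choice of the pair $W_1\subset W_2$.
\end{proof}

\section{Embedding into Locally Compact Modules} \label{compact-secn}

Admissibility is defined by a proper class of equations. In this section we replace them with finitely many. We first pack them into one pairing between two graded groups, and then encode the gradings.

By a \emph{graded group} we mean an abelian group $V$ with a decomposition $V=\bigoplus_jV_j$ indexed by the ordinals. Only a set of the components can be nonzero. Morphisms of graded groups preserve the degrees. By global choice, any other class of indices can be identified with a class of ordinals.

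For $X\in\sA$, put
\begin{align*}
A(X)&=U(X)\oplus U^{++}(X)\oplus\bigoplus\nolimits_\gamma\bigoplus\nolimits_{\tau\in\Sigma'_\gamma}U_\gamma(X),\\
B(X)&=U^+(X)\oplus U^{+++}(X)\oplus\bigoplus\nolimits_\gamma\bigoplus\nolimits_{\sigma\in\Sigma_\gamma}U_\gamma^+(X).
\end{align*}
We give each summand a degree of its own. Here $U(X)$ and its three duals count as single summands, while the copies indexed by different $\sigma$ or $\tau$ count as different ones. Only a set of the summands are nonzero, since $U_\gamma(X)=0$ for large $\gamma$. So $A$ and $B$ are exact functors to graded groups, covariant and contravariant respectively.

Define a natural pairing $\langle\ ,\ \rangle\colon A(X)\times B(X)\to\RZ$ by the following table, where $u_\tau$ and $\chi_\sigma$ belong to the summands indexed by $\tau\in\Sigma'_\gamma$ and $\sigma\in\Sigma_\delta$:
$$
\begin{array}{l|ccc}
 & \chi\in U^+(X) & \zeta\in U^{+++}(X) & \chi_\sigma\in U_\delta^+(X)\\ \hline
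u\in U(X) & \chi(u) & 0 & \chi_\sigma(\pr_\delta u)\\
z\in U^{++}(X) & z(\chi) & \zeta(z) & \chi_\sigma(\sigma z)\\
u_\tau\in U_\gamma(X) & \chi(u_\tau) & (\tau\zeta)(u_\tau) & 0
\end{array}
$$

\begin{lem} \label{pairing}
Let $f\colon A(X)\to A(Y)$ and $g\colon B(Y)\to B(X)$ be morphisms of graded groups such that $\langle f(a),b\rangle=\langle a,g(b)\rangle$ for all $a\in A(X)$ and $b\in B(Y)$. Then $(f,g)=(A(h),B(h))$ for a unique morphism $h\colon X\to Y$.
\end{lem}

\begin{proof}
Let $\phi\colon U(X)\to U(Y)$ be the first component of $f$. The entries $\chi(u)$, $z(\chi)$, and $\zeta(z)$ of the table show successively that the components on $U^+$, $U^{++}$, and $U^{+++}$ are $\phi^+$, $\phi^{++}$, and $\phi^{+++}$.

The entry $\chi(u_\tau)$ shows that the component of $f$ indexed by $\tau\in\Sigma'_\gamma$ is the restriction of $\phi$ to $U_\gamma(X)$. Every $\Sigma'_\gamma$ is nonempty, so $\phi=\bigoplus_\gamma\phi_\gamma$. The entry $\chi_\sigma(\pr_\delta u)$ shows that the component of $g$ indexed by $\sigma\in\Sigma_\delta$ is $\phi_\delta^+$. In particular, $(f,g)$ is determined by $\phi$. The two remaining nonzero entries give the equations \eqref{admissible}. It remains to apply Theorem~\ref{recognition}.
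\end{proof}

A \emph{mixed quiver} is a finite quiver whose vertices are marked as discrete or compact, with no arrows from a compact vertex to a discrete one. A \emph{representation} assigns a discrete or compact Hausdorff abelian group to each vertex, according to its mark, and a continuous homomorphism to each arrow. Morphisms of representations are continuous, and exactness is checked at each vertex. Pontryagin duality is an exact anti-equivalence onto the representations of the mixed quiver with the arrows reversed and the marks exchanged.

Below, $A^+$ is compact when viewed as the Pontryagin dual of a discrete group $A$. Likewise, $A^{++}$ is compact as the dual of the \emph{discrete} group $A^+$. It is the Bohr compactification of $A$, and the natural map $\iota\colon A\to A^{++}$ has dense image.

For every ordinal $\alpha>0$, choose an ultrafilter $\cU_\alpha$ on the set of all $\xi<\alpha$ containing all the intervals $[\eta,\alpha)$ with $\eta<\alpha$. For a graded group $V$, put
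$$L(V)=\bigoplus\nolimits_j\bigoplus\nolimits_{\alpha\le j}V_je_\alpha,$$
where the $e_\alpha$ are formal symbols. Let $\Lambda(V)$ be the representation with discrete groups $V$ and $L(V)$, compact group $L(V)^{++}$, and four arrows
$$t\colon V\to L(V),\qquad \pi\colon L(V)\to V,\qquad \iota,\,u\colon L(V)\to L(V)^{++}.$$
Here $t(v)=ve_j$ for $v\in V_j$, the map $\pi$ takes the coefficient of $e_0$, and
$$u(ve_0)=0,\qquad u(ve_\alpha)=\lim\nolimits_{\xi\to\cU_\alpha}\iota(ve_\xi)\quad\text{for $\alpha>0$}.$$
The limit exists by compactness, and it is additive in $v$.

\begin{lem} \label{labels}
The functor $\Lambda$ is exact and fully faithful.
\end{lem}

\begin{proof}
Only fullness needs a proof. Let $(f,\psi,\bar\psi)\colon\Lambda(V)\to\Lambda(W)$ be a morphism. Then $\bar\psi=\psi^{++}$ by density. Choose an ordinal $\lambda$ above all the degrees occurring in $V$ and $W$. We embed $L(W)$ into $L'=\bigoplus_{\alpha<\lambda}We_\alpha$, and accordingly $L(W)^{++}$ into $L'^{++}$. The formulas for $\pi$ and $u$ make sense on $L'$.

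We claim that $\ker\pi\cap\ker u=0$ in $L'$. Let $l=\sum_\beta w_\beta e_\beta\ne0$ with $w_0=0$. Let $\alpha$ be the largest index with $w_\alpha\ne0$, and let $\eta<\alpha$ be an upper bound for the other such indices. Choose $\chi\in W^+$ with $\chi(w_\alpha)\ne0$. Define a character $\tilde\chi$ of $L'$ by $\tilde\chi(we_\xi)=\chi(w)$ for $\xi\ge\eta$ and $\tilde\chi(we_\xi)=0$ for $\xi<\eta$. Then $u(w_\beta e_\beta)$ vanishes on $\tilde\chi$ for $\beta\le\eta$. On the other hand, $u(w_\alpha e_\alpha)$ takes the value $\chi(w_\alpha)$ on $\tilde\chi$, because $[\eta,\alpha)\in\cU_\alpha$. So $u(l)\ne0$.

Now let $v\in V_i$. We show by induction on $\alpha\le i$ that $\psi(ve_\alpha)=f(v)e_\alpha$ in $L'$. Both sides have the same image under $\pi$. For $\alpha=0$, both are annihilated by $u$. For $\alpha>0$, continuity of $\bar\psi$ and the induction hypothesis give
$$u\psi(ve_\alpha)=\bar\psi u(ve_\alpha)=\lim\nolimits_{\xi\to\cU_\alpha}\iota\psi(ve_\xi)=\lim\nolimits_{\xi\to\cU_\alpha}\iota(f(v)e_\xi)=u(f(v)e_\alpha).$$
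The equality follows from the claim.

Taking $\alpha=i$, we get $tf(v)=\psi t(v)=f(v)e_i$, which means that $f(v)\in W_i$. So $f$ preserves the degrees, and our morphism is $\Lambda(f)$.
\end{proof}

\begin{thm} \label{mixed}
There is a mixed quiver, with six vertices and nine arrows, such that every Serre-small abelian category has an exact full embedding into its category of representations.
\end{thm}

\begin{proof}
To an object $X\in\sA$, assign the representation consisting of $\Lambda(A(X))$, the Pontryagin dual of $\Lambda(B(X))$, and one more arrow $A(X)\to B(X)^+$ given by the pairing. This is a covariant exact functor. By Lemma~\ref{labels} and Pontryagin duality, the morphisms between two such representations are precisely the pairs $(f,g)$ of Lemma~\ref{pairing}. So the functor is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Let $R_0$ be the path ring over $\Z$ of the quiver in Theorem~\ref{mixed}. Taking the direct sum over the six vertices is an exact full embedding of its representations into locally compact $R_0$-modules. This proves sufficiency. Necessity is Lemma~\ref{necessity}.
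\end{proof}

\section{Measurable Cardinals and Discrete Modules} \label{measurable-secn}

Suppose that (M) holds. Choose a cardinal $\kappa\ge2^{\aleph_0}$ such that no measurable cardinal exceeds $\kappa$. Then every $\kappa^+$-complete ultrafilter on any set is principal.

Let $J=(\RZ)^{(\kappa)}$ be the direct sum of $\kappa$ copies of $\RZ$. It is an injective cogenerator of $\Ab$ of cardinality $\kappa$, and every abelian group of cardinality at most $\kappa$ embeds into it. Put $S=\End_\Z(J)$ and $D(B)=\Hom_\Z(B,J)$.

\begin{lem} \label{duality}
The functor $D\colon\Ab^\op\to S\modl$ is an exact full embedding.
\end{lem}

\begin{proof}
The functor is exact and faithful. It suffices to show that every $S$-linear map $\psi\colon D(B)\to J$ is the evaluation at some element of $B$, which is necessarily unique. Indeed, given an $S$-linear map $\Psi\colon D(B)\to D(B')$, we then compose it with the evaluations at the elements of $B'$ and obtain a homomorphism $g\colon B'\to B$ with $\Psi=D(g)$.

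First let $|B|\le\kappa$, and choose an embedding $i\colon B\to J$. Since $J/i(B)$ embeds into $J$, there is $r\in S$ with kernel $i(B)$. As $r\psi(i)=\psi(ri)=0$, we have $\psi(i)=i(b)$ for some $b\in B$. Every $f\in D(B)$ has the form $si$ with $s\in S$, so $\psi(f)=f(b)$.

Next let $B=\bigoplus_{t\in T}C_t$ be a direct sum of countable groups. For $Z\subset T$, let $D_Z\subset D(B)$ consist of the homomorphisms vanishing on all the $C_t$ with $t\notin Z$. Call $Z$ \emph{null} if $\psi(D_Z)=0$.

Given pairwise disjoint sets $Z_\xi$ and elements $f_\xi\in D_{Z_\xi}$, $\xi<\kappa$, there is a homomorphism $f\colon B\to J^{(\kappa)}$ with the components $f_\xi$. Since $J^{(\kappa)}\simeq J$, there is $y\in J^{(\kappa)}$ such that $\psi(rf)=r(y)$ for all $r\colon J^{(\kappa)}\to J$. Take $r$ to be the projections and the summation map. We see that $\psi(f_\xi)=0$ for all but finitely many $\xi$, and that $\psi(\sum_\xi f_\xi)=\sum_\xi\psi(f_\xi)$.

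Hence the null sets form a $\kappa^+$-complete ideal, and there is no infinite family of pairwise disjoint non-null sets. The Boolean algebra of subsets of $T$ modulo null sets is therefore finite. Each of its atoms defines a $\kappa^+$-complete ultrafilter on $T$, which must be principal. So the complement of some finite set $Z\subset T$ is null. Then $\psi$ factorizes through $D(\bigoplus_{t\in Z}C_t)$, and the first case applies.

In general, embed $B$ into a divisible group $C$, which is a direct sum of countable groups. The composition of $\psi$ with the surjection $D(C)\to D(B)$ is the evaluation at some $c\in C$. It vanishes on $D(C/B)$, so $c\in B$.
\end{proof}

\begin{prop} \label{discrete}
Under \textup{(M)}, the representations of any mixed quiver have an exact full embedding into the category of modules over some ring.
\end{prop}

\begin{proof}
Given a representation, let $A$ be the sum of its discrete groups. Let $B^+$ be the sum of its compact groups, with $B$ discrete. If $e\in S$ is the projection onto one summand $\RZ$ of $J$, then $B^+=eD(B)$.

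Consider the group $A\oplus D(B)$ with the following operators. The elements of $S$ act on $D(B)$ naturally and on $A$ by zero. The vertex idempotents and the arrows act on $A\oplus eD(B)$ as given and on $(1-e)D(B)$ by zero. We obtain an exact faithful functor to modules over the free ring on these operators.

A module map $A\oplus D(B)\to A'\oplus D(B')$ commutes with $1\in S$, so it is the direct sum of a map $A\to A'$ and an $S$-linear map. By Lemma~\ref{duality}, the latter is $D(g)$ for some $g\colon B'\to B$. It is therefore determined by its restriction $g^+\colon B^+\to B'^+$, which is continuous. So the module map comes from a morphism of representations.
\end{proof}

The next result is known in substance from the theory of rigid systems of modules \cite{Cor}. We include a proof, whose first step borrows the use of countable subgraphs from \cite{Prz,GP}. It does not require (M).

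\begin{prop} \label{two}
For every ring $R$, there is an exact full embedding $R\modl\to\Z\langle x,y\rangle\modl$.
\end{prop}

\begin{proof}
We reduce the number of operators in three steps. For a set $T$, write $M[T]=\bigoplus_{t\in T}M\otimes t$. Each step has the form $M\mapsto M[T]$, so it is exact and faithful.

\emph{Reduction to $2^{\aleph_0}$ operators.} Every set carries a binary relation whose only endomorphism is the identity \cite{VPH}. Let $G$ be the set $R$ with such a relation. Endow $M[G^\omega]$ with the following operators:
\begin{itemize}
\item $m\otimes s\mapsto m\otimes s\sigma$, for all the maps $\sigma\colon\omega\to\omega$;
\item the projector onto the summands with $s(0)$ related to $s(1)$;
\item $m\otimes s\mapsto s(0)m\otimes s$.
\end{itemize}
Let $\psi\colon M[G^\omega]\to N[G^\omega]$ commute with them, and fix $m\in M$.

Given $s\in G^\omega$ with image $Z$, choose $\sigma$ that is constant on the fibers of $s$ and satisfies $s\sigma=s$. Commutation with $\sigma$ shows that every sequence occurring in $\psi(m\otimes s)$ has the form $gs$ with $g\colon Z\to G$. So $\psi(m\otimes s)$ defines an element of $N[G^Z]$. If $Z$ is contained in the image $Z'$ of $s'$, then $s=s'\sigma'$ for some $\sigma'$. Hence our elements depend only on $Z$, and they are compatible with the restriction maps $N[G^{Z'}]\to N[G^Z]$.

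The sizes of their finite supports do not decrease as $Z$ grows. They are bounded, since a countable union of countable sets is countable. Above a set $Z$ where the maximum is attained, the restriction maps are bijective on the supports. Thus there are finitely many distinct maps $g\colon G\to G$ and nonzero elements $n_g\in N$ such that $\psi(m\otimes s)=\sum_gn_g\otimes gs$ for all $s$.

Take a sequence $s$ that starts with a given related pair and whose image separates these maps. Commutation with the projector shows that each $g$ preserves the relation, so $g=\id$. Therefore $\psi=f\otimes\id$ for a homomorphism $f\colon M\to N$. The last operator forces $f$ to be $R$-linear.

\emph{Reduction to countably many operators.} Let the operators $r_Z$ on $M$ be indexed by the subsets $Z\subset\omega$. Endow $M[2^\omega]$ with the projectors $p_n$ onto the summands with $n\in Z$, and with the operators $m\otimes Z\mapsto m\otimes\varnothing$ and $m\otimes Z\mapsto r_Zm\otimes Z$. A map commuting with all the $p_n$ preserves every summand. The other two operators force its components to be equal and to commute with the $r_Z$.

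\emph{Reduction to two operators.} Given $r_1$, $r_2$,~\dots, put $r_0=0$ and define operators on $M[\omega]$ by
$$x(m\otimes n)=m\otimes(n-1),\qquad y(m\otimes n)=m\otimes(n+1)+r_nm\otimes n,$$
where $x(m\otimes0)=0$. A map commuting with $x$ has the form $\psi(m\otimes n)=\sum_{j=0}^n\psi_j(m)\otimes(n-j)$. Comparing the components of index $0$ in $\psi y=y\psi$, we get $\psi_{n+1}=-\psi_nr_n$. So $\psi_j=0$ for all $j\ge1$, and then $\psi_0$ commutes with all the $r_n$.
\end{proof}

\begin{prop} \label{converse}
Let $\sC$ be a nonzero locally presentable abelian category. If there is a fully faithful functor $F\colon\sC^\op\to R\modl$, then \textup{(M)} holds.
\end{prop}

\begin{proof}
Suppose that (M) fails, and let $G\in\sC$ be nonzero. Choose a measurable cardinal $\mu>|F(G)|$ such that $G$ is $\mu$-presentable, and a nonprincipal $\mu$-complete ultrafilter $\cU$ on $\mu$. Let $e_\alpha\colon G\to G^{(\mu)}$ be the coproduct injections.

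For every $m\in F(G^{(\mu)})$, the function $\alpha\mapsto F(e_\alpha)(m)$ is constant on a set belonging to $\cU$. Denote this constant by $\psi(m)$. The map $\psi\colon F(G^{(\mu)})\to F(G)$ is $R$-linear, so $\psi=F(v)$ for some $v\colon G\to G^{(\mu)}$.

The morphism $v$ factorizes through $G^{(Z)}$ for some $Z\subset\mu$ with $|Z|<\mu$. Define $p\colon G^{(\mu)}\to G$ by $pe_\alpha=0$ for $\alpha\in Z$ and $pe_\alpha=\id$ otherwise. Then $pv=0$. But $Z\notin\cU$, so $F(pv)=\psi\circ F(p)=\id$. Hence $\id_G=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The implication (a)$\,\Rightarrow\,$(b) follows from Theorem~\ref{mixed} and Proposition~\ref{discrete}, and (b)$\,\Rightarrow\,$(c) from Proposition~\ref{two}. The category of compact abelian groups is equivalent to $\Ab^\op$, which is Serre-small. This gives (c)$\,\Rightarrow\,$(d), while (d)$\,\Rightarrow\,$(a) is Proposition~\ref{converse}. For the final assertion, use Lemma~\ref{necessity}.
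\end{proof}

\begin{rem}
Let $\sA$ be linear over a commutative ring $k$, and let $F\colon\sA\to\Z\langle x,y\rangle\modl$ be an exact full embedding. Letting $c\in k$ act on $F(X)$ by $F(c\cdot\id_X)$, we turn $F$ into a $k$-linear exact full embedding into $k\langle x,y\rangle\modl$. So, under (M), this one category contains every Serre-small $k$-linear abelian category.
\end{rem}

\section{Examples and Counterexamples} \label{examples-secn}

\begin{exs}
(1)~Any cocomplete abelian category with a generator $G$ is Serre-small. Indeed, a subobject of $X$ is determined by a subset of $\Hom(G,X)$. If $E$ is an extension of $X$ by $Y$, then $|\Hom(G,E)|\le\nu=|\Hom(G,X)|\cdot|\Hom(G,Y)|$, so $E$ is a quotient of $G^{(\nu)}$. Dually, any complete abelian category with a cogenerator is Serre-small. So is any well-powered abelian category with enough projectives or enough injectives.

\smallskip
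(2)~In particular, the category of modules over \emph{any} additive monad on sets \cite[Section~1]{Pos} is Serre-small, with no bound on the arities. Under (M), all its infinitary operations can be encoded, exactly and fully faithfully, by two unary ones. This assertion is itself equivalent to (M), because compact abelian groups are the modules over the additive monad $X\mapsto\Z[X]^{++}$.

\smallskip
(3)~By (1), Theorem~A, and Proposition~\ref{converse}, the opposite of any given nonzero locally presentable abelian category has an exact full embedding into a module category if and only if (M) holds. This applies to the opposite of the category of modules over any nonzero ring, or of quasi-coherent sheaves on any nonempty scheme.

\smallskip
(4)~If $\sA$ is Serre-small, then so is its category of ind-objects $\Ind(\sA)=\bigcup_\beta\Ind(\sS_\beta)$. Indeed, the Grothendieck category $\Ind(\sS_\beta)$ is the kernel of the exact functor $\Ind(\sS_\delta)\to\Ind(\sS_\delta/\sS_\beta)$ for all $\delta\ge\beta$, so it is a Serre subcategory of $\Ind(\sA)$. By duality, the same holds for pro-objects. So Theorems A and~B apply to all the categories obtained by iterating these two constructions.
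\end{exs}

\begin{exs} \label{counterexamples}
(1)~Consider abelian groups with endomorphisms $x_\alpha$ indexed by all the ordinals, of which only a set are nonzero (Freyd's example; see \cite{Fr1,CN}). This abelian category has an exact faithful functor to $\Ab$. The self-extensions of $\Z$ with the zero operators form a proper class, so it has no exact full embedding into a module category.

In the other direction, the abelian category of finitely presented functors on a triangulated category has enough projectives, but need not be well-powered \cite[Appendix~C]{Nee}. So neither condition in the definition of a Serre-small category implies the other.

\smallskip
(2)~The embedding in Theorem~A cannot always preserve products, since there are Grothendieck categories in which products are not exact.

\smallskip
(3)~Nor can its image always be closed under extensions. Consider the quiver with vertices $a$, $b$, and $v_\alpha$ for all ordinals $\alpha$, and with arrows $a\to v_\alpha\to b$. Let $\sA$ be the category of its representations of finite total dimension over a field in which all the compositions $a\to v_\alpha\to b$ vanish. It is Serre-small. The arrows define nonzero classes $\epsilon_\alpha\in\Ext^1(S_a,S_\alpha)$ and $\delta_\alpha\in\Ext^1(S_\alpha,S_b)$ between the simple objects.

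Suppose that $\sA$ is an exactly embedded full subcategory closed under extensions in $R\modl$. Since $\Ext^2_R(S_a,S_b)$ is a set, we have $\delta_\alpha\epsilon_\alpha=\delta_\beta\epsilon_\beta$ in it for some $\alpha\ne\beta$. So the Yoneda product of $(\delta_\alpha,-\delta_\beta)$ and $(\epsilon_\alpha,\epsilon_\beta)$ vanishes. Hence there is a filtered module with the successive quotients $S_b$, \ $S_\alpha\oplus S_\beta$, \ $S_a$ realizing these two extension classes. It belongs to $\sA$, but the composition $a\to v_\alpha\to b$ is nonzero in it, a contradiction.
\end{exs}

In the last example, the obstruction is that $\Ext^2$ is a proper class. We do not know whether, under (M), every well-powered abelian category all of whose Ext groups are sets has an exact embedding into a module category inducing isomorphisms on all these groups.

\end{document}
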